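\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\er}{\mathbb R}
\newcommand{\en}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\sk}{\mathfrak s}

\begin{document}

\title[A short proof for (semi-)Eberlein compacta]{A short proof of the characterization of (semi-)Eberlein compacta by retractional skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correa, C\'uth and Somaglia characterized Eberlein and semi-Eberlein compacta by the existence of shrinking retractional skeletons. We give a short self-contained proof of both characterizations. The embedding is given by a formula whose coordinates are indexed by finite sets of ordinals. The proof needs no suitable models, no induction on the weight and no preliminary embedding into a $\Sigma$-product. As a by-product, we show that the invariance condition in the characterization of semi-Eberlein compacta is redundant.
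\end{abstract}

\maketitle

\section{Introduction}

Retractional skeletons were introduced by Kubi\'s and Michalewski \cite{KM06} in order to describe Valdivia compacta, and their linear counterparts, projectional skeletons, by Kubi\'s \cite{Ku09}. Fabian and Montesinos \cite{FM18} showed that WCG Banach spaces and their subspaces can be recognized by shrinking properties of projectional skeletons. The corresponding results for compact spaces were obtained by Correa, C\'uth and Somaglia \cite{CCS}. The purpose of this paper is to give a simpler proof of their two main theorems.

For a set $I$, let $c_0(I)$ consist of those $x\in\er^I$ for which $\{i\in I\colon |x(i)|>\varepsilon\}$ is finite for each $\varepsilon>0$. It carries the product topology. A compact space $K$ is \emph{Eberlein} if it is homeomorphic to a subset of some $c_0(I)$. It is \emph{semi-Eberlein} \cite{KL04} if some homeomorphic embedding $h\colon K\to\er^I$ maps a dense subset of $K$ into $c_0(I)$. The terminology concerning skeletons is recalled in Definitions~\ref{def:skeleton} and~\ref{def:shrinking}.

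\begin{thmx}[{\cite[Theorem A]{CCS}}]\label{thm:A}
For a compact space $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is Eberlein.
\item $K$ has an $\A$-shrinking retractional skeleton for some bounded set $\A\subset\C(K)$ which separates the points of $K$.
\item $K$ has a full retractional skeleton $\sk$ for which one can find a countable family $\A$ of subsets of $B_{\C(K)}$ and numbers $\varepsilon_A>0$, $A\in\A$, such that
\begin{enumerate}[label=(\alph*)]
\item $\sk$ is $(A,\varepsilon_A)$-shrinking for each $A\in\A$;
\item for each $\varepsilon>0$, the sets $A\in\A$ with $\varepsilon_A<\varepsilon$ cover $B_{\C(K)}$.
\end{enumerate}
\end{enumerate}
\end{thmx}

Given a retractional skeleton $\sk=(r_s)_{s\in\Gamma}$ on $K$, let us call a set $D\subset K$ \emph{invariant} if $\lim_{s\in\Gamma'}r_s(x)\in D$ whenever $x\in D$ and $\Gamma'\subset\Gamma$ is up-directed. These limits always exist, see Lemma~\ref{l:limit}.

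\begin{thmx}[{\cite[Theorem B]{CCS}}]\label{thm:B}
For a compact space $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is semi-Eberlein.
\item There are a retractional skeleton $\sk$ on $K$, a dense invariant set $D\subset D(\sk)$ and a bounded set $\A\subset\C(K)$ which separates the points of $K$, such that $\sk$ is $\A$-shrinking with respect to $D$.
\item There are a retractional skeleton $\sk$ on $K$, a dense invariant set $D\subset D(\sk)$, a countable family $\A$ of subsets of $B_{\C(K)}$ and numbers $\varepsilon_A>0$, $A\in\A$, such that
\begin{enumerate}[label=(\alph*)]
\item $\sk$ is $(A,\varepsilon_A)$-shrinking with respect to $D$ for each $A\in\A$;
\item for each $\varepsilon>0$, the sets $A\in\A$ with $\varepsilon_A<\varepsilon$ cover $B_{\C(K)}$.
\end{enumerate}
\end{enumerate}
\end{thmx}

In both theorems the difficulty is to produce the embedding. The proof in \cite{CCS} begins with a theory of retractions associated to uncountable suitable models. A first induction on the weight gives a Valdivia embedding of $K$. After a passage to a commutative subskeleton, a second induction on the weight splits the coordinates into countably many pieces, and these are finally truncated and rescaled.

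We keep the last step and replace everything before it by one construction. The skeleton yields a retraction $q_T$ for every subset $T$ of a cardinal $\kappa$. To a finite set $F=\{\alpha_1<\dots<\alpha_n\}\subset\kappa$ we attach the sets $T_k=[0,\alpha_k)\cup\{\alpha_{k+1},\dots,\alpha_n\}$, and we use as coordinates the functions
\[
2^{-n}(\mathrm{Id}-P_n)\cdots(\mathrm{Id}-P_1)(v\circ q_F),\qquad\text{where } P_kf=f\circ q_{T_k}
\]
and $v$ runs through countably many functions on the metrizable space $q_F[K]$. Two points are separated by a coordinate attached to the lexicographically first $F$ for which $q_F$ distinguishes them. The splitting into countably many pieces comes from the pigeonhole principle. Apart from elementary facts on compact spaces and ordinals, only the Stone--Weierstrass theorem is used.

Several ingredients have earlier sources. Differences of consecutive projections go back to Amir and Lindenstrauss \cite{AL68}, and they are the inductive step of the embeddings in \cite{CGR17,CCS}. The closest argument known to us is that of \cite[Proposition 2.5]{CRS}, which comes from the first version of \cite{CCS}. It treats spaces of weight $\omega_1$, where a single difference is enough. The idea of a well-ordering whose initial segments are finite unions of directed sets is the one behind Davies trees, see \cite{Da63,Mi08,SS18}. We realize it by the lexicographic ordering of finite sets, which is familiar from Bergman's proof of N\"obeling's theorem, see \cite[Theorem 5.4]{Sch}. The final truncation is taken from \cite[Proposition 36]{CCS} and originates in \cite{F87,FGMZ}. The construction of a skeleton from an embedding is the standard one.

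A small addition to the argument, which is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}, extends \cite[Proposition 2.5]{CRS} from weight $\omega_1$ to all weights.

\begin{thmx}\label{thm:C}
Theorem~\ref{thm:B} remains true if the word ``invariant'' is deleted from conditions {\rm(2)} and {\rm(3)}.
\end{thmx}

The paper is organized as follows. Section~\ref{sec:prelim} gives the definitions and one lemma on limits of retractions. In Section~\ref{sec:coordinates} we construct the coordinates and prove their two properties. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:main}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:application}, and Section~\ref{sec:questions} contains a remark and a question.

\section{Notation and preliminary results}\label{sec:prelim}

Compact spaces are Hausdorff and nonempty, up-directed sets are nonempty, and $\en=\{1,2,\dots\}$. We write $\C(K)$ for the space of real continuous functions on $K$ with the supremum norm, and $B_{\C(K)}$ for its closed unit ball. The family of finite subsets of a set $T$, directed by inclusion, is denoted by $[T]^{<\omega}$. Increasing sequences need not be strictly increasing.

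\begin{defin}\label{def:skeleton}
Let $\Gamma$ be an up-directed partially ordered set in which every increasing sequence has a supremum. A family $\sk=(r_s)_{s\in\Gamma}$ of continuous retractions of a compact space $K$ is a \emph{retractional skeleton} if
\begin{enumerate}[label=(\roman*)]
\item each $r_s[K]$ is metrizable;
\item $r_s\circ r_t=r_t\circ r_s=r_s$ whenever $s\le t$;
\item $r_{s_n}\to r_s$ pointwise whenever $(s_n)$ is increasing with supremum $s$;
\item $\lim_{s\in\Gamma}r_s(x)=x$ for each $x\in K$.
\end{enumerate}
We put $D(\sk)=\bigcup_{s\in\Gamma}r_s[K]$ and call $\sk$ \emph{full} if $D(\sk)=K$.
\end{defin}

\begin{defin}\label{def:shrinking}
For a bounded set $A\subset\C(K)$ let
\[
\rho_A(x,y)=\sup_{f\in A}|f(x)-f(y)|,\qquad x,y\in K,
\]
with $\rho_\emptyset=0$. This is a lower semicontinuous pseudometric. Let $D\subset K$ and $\varepsilon\ge0$. The skeleton $\sk$ is \emph{$(A,\varepsilon)$-shrinking with respect to $D$} if
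\[
\limsup_n\rho_A(r_{s_n}(x),r_s(x))\le\varepsilon
\]
whenever $x\in D$ and $(s_n)$ is increasing with supremum $s$. For $\varepsilon=0$ we say \emph{$A$-shrinking}, and for $D=K$ the reference to $D$ is omitted. We call $\sk$ \emph{countably shrinking with respect to $D$} if there are $\A$ and $(\varepsilon_A)_{A\in\A}$ as in Theorem~\ref{thm:B}(3), satisfying (a) and (b).
\end{defin}

By the triangle inequality, if $\sk$ is $(A,\varepsilon)$-shrinking with respect to $D$, then for each $x\in D$ and each increasing sequence $(s_n)$ we have
\begin{equation}\label{eq:consecutive}
\limsup_n\rho_A(r_{s_{n+1}}(x),r_{s_n}(x))\le2\varepsilon.
\end{equation}

The next lemma is known, see \cite[Lemma 2]{CCS} and \cite[Lemma 5.2]{Ka20}. Its proof becomes short if uniform convergence is established first.

\begin{lemma}\label{l:limit}
Let $(r_s)_{s\in\Gamma}$ be a retractional skeleton on a compact space $K$ and let $\Gamma'\subset\Gamma$ be up-directed. Then $R_{\Gamma'}(x)=\lim_{s\in\Gamma'}r_s(x)$ defines a continuous map $R_{\Gamma'}\colon K\to K$, and $(f\circ r_s)_{s\in\Gamma'}$ converges uniformly to $f\circ R_{\Gamma'}$ for each $f\in\C(K)$. If $\Gamma'\subset\Gamma''\subset\Gamma$ and $\Gamma''$ is up-directed, then $R_{\Gamma'}\circ R_{\Gamma''}=R_{\Gamma'}$.
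\end{lemma}

\begin{proof}
Fix $f\in\C(K)$ and let $(s_n)$ be increasing with supremum $s$. The functions $u\in\C(K)$ satisfying $u\circ r_{s_n}=u$ for all large $n$ form an algebra. It contains $v\circ r_{s_m}$ for all $v\in\C(K)$ and all $m$, so it contains the constants and separates the points of $r_s[K]$. Given $\delta>0$, the Stone--Weierstrass theorem provides such a function $u$ with $|f-u|\le\delta$ on $r_s[K]$. Since $r_{s_n}[K]\subset r_s[K]$, we get $\|f\circ r_{s_n}-u\|\le\delta$ for large $n$. Thus the sequence $(f\circ r_{s_n})$ is Cauchy.

It follows that the net $(f\circ r_s)_{s\in\Gamma'}$ is Cauchy, for otherwise some increasing sequence in $\Gamma'$ would satisfy $\inf_n\|f\circ r_{s_{n+1}}-f\circ r_{s_n}\|>0$. So this net converges uniformly for every $f$. As $K$ embeds canonically onto a closed subset of $\er^{\C(K)}$, the map $R_{\Gamma'}$ is well defined and continuous.

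Finally, for $s\in\Gamma'$ we have $r_s(R_{\Gamma''}(x))=\lim_{t\in\Gamma''}r_s(r_t(x))=r_s(x)$, and it remains to take the limit over $s\in\Gamma'$.
\end{proof}

\section{Coordinates associated to finite sets of ordinals}\label{sec:coordinates}

Throughout this section $\sk=(r_s)_{s\in\Gamma}$ is a retractional skeleton on a compact space $K$. We construct a family $(g_i)_{i\in I}$ in $B_{\C(K)}$. The two facts about it that we need are Propositions~\ref{p:separation} and~\ref{p:decomposition}.

\subsection{The construction}

Enumerate $\Gamma=\{t_\alpha\colon\alpha<\kappa\}$. Fix a map $\sigma\colon[\kappa]^{<\omega}\to\Gamma$ such that
\begin{equation}\label{eq:sigma}
\sigma(F)\text{ is an upper bound of }\{t_\alpha\colon\alpha\in F\}\cup\{\sigma(G)\colon G\subsetneq F\}
\end{equation}
for every $F$. It is obtained by recursion on $|F|$, and it is monotone with cofinal range. For any $T\subset\kappa$ the set $\Gamma_T=\{\sigma(G)\colon G\in[T]^{<\omega}\}$ is up-directed, so Lemma~\ref{l:limit} gives a continuous map $q_T=R_{\Gamma_T}$. We have $q_F=r_{\sigma(F)}$ for finite $F$, the map $q_\kappa$ is the identity, and
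\begin{align}
q_T(x)&=\lim_{G\in[T]^{<\omega}}q_G(x)&&\text{for }x\in K,\label{eq:finite}\\
q_S\circ q_T&=q_S&&\text{for }S\subset T\subset\kappa.\label{eq:absorb}
\end{align}
Define an operator $\Delta_T$, which maps $B_{\C(K)}$ into itself, by
\[
\Delta_Tf=\tfrac12(f-f\circ q_T).
\]
For a finite set $F\subset\kappa$ and $\alpha\in F$ put
\[
T(F,\alpha)=[0,\alpha)\cup\{\beta\in F\colon\beta>\alpha\}.
\]
As $q_F[K]$ is compact and metrizable, its points are separated by a sequence $(v_{F,j})_{j\in\en}$ of continuous functions from $q_F[K]$ to $[-1,1]$. Let $I=[\kappa]^{<\omega}\times\en$. For $i=(F,j)\in I$, where $F=\{\alpha_1<\dots<\alpha_n\}$ and $n\ge0$, define
\[
g_i^0=v_{F,j}\circ q_F,\qquad g_i^k=\Delta_{T(F,\alpha_k)}\,g_i^{k-1}\quad(1\le k\le n),\qquad g_i=g_i^n.
\]
All these functions belong to $B_{\C(K)}$. For $1\le k\le n$ they satisfy
\begin{equation}\label{eq:block}
g_i^k\circ q_{T(F,\alpha_k)}=0,\qquad g_i^k\circ q_T=g_i^k\quad\text{if }T\supset F\cup[0,\alpha_k).
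\end{equation}
Indeed, the first identity holds because $q_{T(F,\alpha_k)}$ is idempotent. In the second one, $T$ contains each of the sets $F,T(F,\alpha_1),\dots,T(F,\alpha_k)$. Hence \eqref{eq:absorb} shows successively that $g_i^0,g_i^1,\dots,g_i^k$ are unchanged by composition with $q_T$.

\subsection{Separation of points}

For distinct $F,G\in[\kappa]^{<\omega}$ write $G\prec F$ if the largest element of their symmetric difference belongs to $F$. This is a well-ordering: it is the ordering of Cantor normal forms under the correspondence $\{\alpha_1<\dots<\alpha_n\}\mapsto\omega^{\alpha_n}+\dots+\omega^{\alpha_1}$. Observe that
\begin{equation}\label{eq:earlier}
G\prec F\quad\text{whenever }\alpha\in F\text{ and }G\subset T(F,\alpha)\text{ is finite},
\end{equation}
because then $\alpha\in F\setminus G$ and $G\setminus F\subset[0,\alpha)$.

\begin{prop}\label{p:separation}
The family $(g_i)_{i\in I}$ separates the points of $K$.
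\end{prop}

\begin{proof}
Let $x\ne y$. By \eqref{eq:finite} with $T=\kappa$, there is a finite set $F$ with $q_F(x)\ne q_F(y)$. Take the $\prec$-least one and choose $i=(F,j)$ with $g_i^0(x)\ne g_i^0(y)$. By minimality, \eqref{eq:earlier} and \eqref{eq:finite}, we have $q_{T(F,\alpha)}(x)=q_{T(F,\alpha)}(y)$ for every $\alpha\in F$. So each step in the definition of $g_i$ just halves the difference of the values at $x$ and $y$, and
\[
g_i(x)-g_i(y)=2^{-|F|}\bigl(g_i^0(x)-g_i^0(y)\bigr)\ne0.\qedhere
\]
\end{proof}

\subsection{Decomposition of the index set}

The shrinking property enters through the following observation.

\begin{lemma}\label{l:blocks}
Let $\sk$ be $(A,\varepsilon)$-shrinking with respect to $D$. Suppose that $T_1\subset T_2\subset\dots\subset\kappa$ and that functions $f_m\in A$ satisfy
\begin{equation}\label{eq:blocks}
f_m\circ q_{T_m}=0\quad\text{and}\quad f_m\circ q_{T_{m+1}}=f_m,\qquad m\in\en.
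\end{equation}
Then $\limsup_m|f_m(y)|\le2\varepsilon$ for every $y\in D$.
\end{lemma}

\begin{proof}
Fix $y\in D$ and put $f_0=0$. By \eqref{eq:finite} and \eqref{eq:blocks}, we can choose finite sets $G_1\subset G_2\subset\cdots$ with $G_m\subset T_m$ such that the points $y_m=q_{G_m}(y)$ satisfy
\[
|f_m(y_m)|<1/m\quad\text{and}\quad|f_{m-1}(y_m)-f_{m-1}(y)|<1/m.
\]
Then
\[
|f_m(y)|\le|f_m(y_{m+1})-f_m(y_m)|+2/m\le\rho_A(y_{m+1},y_m)+2/m.
\]
Now apply \eqref{eq:consecutive} to the increasing sequence $(\sigma(G_m))$.
\end{proof}

\begin{prop}\label{p:decomposition}
Let $\sk$ be countably shrinking with respect to an invariant set $D\subset K$, and let $\delta>0$. Then there is a map $c\colon I\to\en$ such that
\[
\{i\in I\colon c(i)=N,\ |g_i(x)|>\delta\}
\]
is finite for all $x\in D$ and $N\in\en$.
\end{prop}

\begin{proof}
Let $\A$ and $(\varepsilon_A)_{A\in\A}$ witness the assumption. For $i=(F,j)$ with $|F|=n$, choose $A_1,\dots,A_n\in\A$ such that $g_i^k\in A_k$ and $2\varepsilon_{A_k}<\delta$ for $1\le k\le n$. Call $(j,n,A_1,\dots,A_n)$ the \emph{type} of $i$. There are countably many types. Enumerate them and let $c(i)$ be the number of the type of $i$.

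Suppose that $x\in D$ and that $|g_i(x)|>\delta$ for infinitely many indices $i=(F,j)$ of one type $(j,n,A_1,\dots,A_n)$. Their sets $F=\{\alpha_1<\dots<\alpha_n\}$ are distinct, so there is a largest $k$ for which $\alpha_k$ takes infinitely many values. The set $\{\alpha_{k+1},\dots,\alpha_n\}$ then takes only finitely many values. Hence among these indices there is a sequence $i_m=(F_m,j)$, $m\in\en$, along which $\{\alpha_{k+1},\dots,\alpha_n\}$ is a fixed set $E$ and the $k$-th element $\beta_m$ of $F_m$ is strictly increasing. Put
\[
f_m=g_{i_m}^k\in A_k,\qquad T_m=T(F_m,\beta_m)=[0,\beta_m)\cup E.
\]
Since $T_m\subset F_m\cup[0,\beta_m)\subset T_{m+1}$, the identities \eqref{eq:block} give \eqref{eq:blocks}. By Lemma~\ref{l:blocks},
\begin{equation}\label{eq:small}
\limsup_m|f_m(y)|\le2\varepsilon_{A_k}\qquad\text{for every }y\in D.
\end{equation}

For any fixed $T\subset\kappa$, property \eqref{eq:small} passes from $(f_m)$ to $(\Delta_Tf_m)$, because $q_T[D]\subset D$ by invariance. Now $g_{i_m}$ is obtained from $f_m$ by applying the operators $\Delta_{T(F_m,\alpha)}$, $\alpha\in E$, in increasing order of $\alpha$. They do not depend on $m$, as $T(F_m,\alpha)=T(E,\alpha)$ for $\alpha\in E$. Therefore $\limsup_m|g_{i_m}(x)|\le2\varepsilon_{A_k}<\delta$, a contradiction.
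\end{proof}

\section{Characterization of (semi-)Eberlein compacta}\label{sec:main}

We now prove the more precise form of Theorems~\ref{thm:A} and~\ref{thm:B} given in \cite[Theorem 29]{CCS}, which keeps track of the dense set.

\begin{thm}\label{thm:main}
Let $D$ be a dense subset of a compact space $K$. Each of the following conditions implies the next one.
\begin{enumerate}[label=(\roman*)]
\item Some homeomorphic embedding $h\colon K\to[-1,1]^J$ satisfies $h[D]=h[K]\cap c_0(J)$.
\item There is a retractional skeleton $\sk$ on $K$ such that $D\subset D(\sk)$, $D$ is invariant, and $\sk$ is $\A$-shrinking with respect to $D$ for some bounded set $\A\subset\C(K)$ which separates the points of $K$.
\item There is a retractional skeleton $\sk$ on $K$ such that $D\subset D(\sk)$, $D$ is invariant, and $\sk$ is countably shrinking with respect to $D$.
\item Some homeomorphic embedding $h\colon K\to[-1,1]^{J'}$ satisfies $h[D]\subset c_0(J')$.
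\end{enumerate}
The implications {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)} also hold if $D\subset D(\sk)$ is omitted from both {\rm(ii)} and {\rm(iii)}.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Assume that $K\subset[-1,1]^J$ and $D=K\cap c_0(J)$. For $S\subset J$, let $x|_S$ agree with $x$ on $S$ and vanish elsewhere. Let $\Gamma$ be the family, ordered by inclusion, of all countable $S\subset J$ such that $x|_S\in K$ for every $x\in K$. Since $K$ is closed, $\Gamma$ is stable under unions of increasing sequences.

Every countable $S_0\subset J$ is contained in a member of $\Gamma$. Indeed, given a countable set $S_n$, choose a countable $C_n\subset D$ such that $\{y|_{S_n}\colon y\in C_n\}$ is dense in the metrizable compact space $\{x|_{S_n}\colon x\in K\}$. Let $S_{n+1}$ be the union of $S_n$ and the (countable) supports of the points of $C_n$. Put $S=\bigcup_nS_n$. The points of $\bigcup_nC_n$ vanish outside $S$, and they approximate any $x\in K$ on any finite subset of $S$. So $x|_S$ lies in their closure, and $S\in\Gamma$.

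It follows that the maps $r_S(x)=x|_S$, $S\in\Gamma$, form a retractional skeleton $\sk$ with $D\subset D(\sk)$. Let $x\in D$. For up-directed $\Gamma'\subset\Gamma$ we have $\lim_{S\in\Gamma'}r_S(x)=x|_{\bigcup\Gamma'}\in K\cap c_0(J)$, so $D$ is invariant. If $\A$ is the set of coordinate functions and $(S_n)$ is an increasing sequence in $\Gamma$ with union $S$, then
\[
\rho_\A(r_{S_n}(x),r_S(x))=\bigl\|x|_{S\setminus S_n}\bigr\|_\infty\to0,
\]
because $x\in c_0(J)$.

\smallskip
(ii)$\Rightarrow$(iii): We keep the same skeleton. For $n,m\in\en$ let
\[
A_{n,m}=\bigl\{f\in B_{\C(K)}\colon|f(x)-f(y)|\le\tfrac1m\text{ whenever }\rho_\A(x,y)\le\tfrac1n\bigr\}.
\]
Then $\sk$ is $(A_{n,m},1/m)$-shrinking with respect to $D$. Given $f\in B_{\C(K)}$ and $m\in\en$, the compact set $\{(x,y)\colon|f(x)-f(y)|\ge1/m\}$ misses the diagonal. It is therefore covered by the increasing open sets $\{(x,y)\colon\rho_\A(x,y)>1/n\}$, and so by one of them. Thus $B_{\C(K)}=\bigcup_nA_{n,m}$ for each $m$, and we may take $\varepsilon_{A_{n,m}}=1/m$.\footnote{If some of the sets coincide, delete the constant function $2^{-n}3^{-m}$ from each $A_{n,m}$. This makes them pairwise distinct and preserves both properties.}

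\smallskip
(iii)$\Rightarrow$(iv): Let $(g_i)_{i\in I}$ be the family from Section~\ref{sec:coordinates}. For $p\in\en$, let $c_p\colon I\to\en$ be given by Proposition~\ref{p:decomposition} with $\delta=1/p$, and let $\tau_p(t)=\operatorname{sgn}(t)\max\{|t|-1/p,0\}$. Define a continuous map $h\colon K\to[-1,1]^{I\times\en}$ by
\[
h(x)(i,p)=\frac{\tau_p(g_i(x))}{p\,c_p(i)}.
\]
Since $\tau_p(t)\to t$ as $p\to\infty$, the point $h(x)$ determines every $g_i(x)$. By Proposition~\ref{p:separation}, $h$ is one-to-one, hence a homeomorphic embedding.

Let $x\in D$ and $\varepsilon>0$. If $|h(x)(i,p)|>\varepsilon$, then $p\,c_p(i)<1/\varepsilon$ and $|g_i(x)|>1/p$. The first inequality leaves finitely many possibilities for the pair $(p,c_p(i))$. For each of them, the second one leaves finitely many $i$. So $h(x)\in c_0(I\times\en)$.

\smallskip
The inclusion $D\subset D(\sk)$ was not used in the last two implications.
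\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Applying $t\mapsto t/(1+|t|)$ to every coordinate, we may assume that the embeddings in the definitions of Eberlein and semi-Eberlein compacta take values in a cube $[-1,1]^J$.

In Theorem~\ref{thm:B}, condition (1) gives (i) of Theorem~\ref{thm:main} for $D=h^{-1}[c_0(J)]$. Conditions (2) and (3) say that (ii) and (iii), respectively, hold for some dense set $D$. Finally, (iv) implies (1).

For Theorem~\ref{thm:A} take $D=K$, which is invariant for every skeleton. If $K$ is Eberlein, then (i) holds. So (ii) and (iii) hold with a full skeleton, which gives (2) and (3). Conversely, by the last assertion of Theorem~\ref{thm:main}, each of (2) and (3) implies (iv), that is, $K$ is Eberlein.
\end{proof}

\section{Application: removing the invariance condition}\label{sec:application}

The invariance of $D$ was used only in the last paragraph of the proof of Proposition~\ref{p:decomposition}. It can be avoided by choosing $\sigma$ more carefully, with the help of the following lemma.

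\begin{lemma}\label{l:commute}
Let $\sk=(r_s)_{s\in\Gamma}$ be a retractional skeleton on a compact space $K$ which is countably shrinking with respect to a dense set $D\subset D(\sk)$. Let $\mathcal R$ be a finite set of maps of the form $R_{\Gamma'}$, and let $s_0\in\Gamma$. Then there is $s\ge s_0$ such that $r_s$ commutes with every $R\in\mathcal R$.
\end{lemma}

\begin{proof}
We first show that $R_{\Gamma'}(x)\in D(\sk)$ for $x\in D$ and up-directed $\Gamma'\subset\Gamma$. Let $\A$ and $(\varepsilon_A)$ witness the assumption. For each $A\in\A$ there is $t_A\in\Gamma'$ such that $\rho_A(r_t(x),r_{t_A}(x))\le3\varepsilon_A$ for all $t\ge t_A$ in $\Gamma'$, since otherwise some increasing sequence would violate \eqref{eq:consecutive}. Let $u\in\Gamma$ be the supremum of an increasing sequence in $\Gamma'$ which eventually dominates each $t_A$. By lower semicontinuity and the triangle inequality, $\rho_A(R_{\Gamma'}(x),r_u(x))\le6\varepsilon_A$ for every $A$. Each $f\in B_{\C(K)}$ lies in sets $A$ with arbitrarily small $\varepsilon_A$, so $R_{\Gamma'}(x)=r_u(x)$.

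Next, countable subsets of $\Gamma$ have upper bounds. So every countable subset of $D(\sk)$ lies in $r_t[K]$ for all large $t$. For the same reason, the uniform convergence in Lemma~\ref{l:limit} shows that each $f\in\C(K)$ satisfies $f\circ r_t=f$ for all large $t$. This extends to continuous maps from $K$ to a metrizable compact space, whose points are separated by countably many continuous functions.

We can therefore choose recursively $s_0\le s_1\le\cdots$ and countable sets $C_m\subset D$ such that $r_{s_m}[C_m]$ is dense in $r_{s_m}[K]$, $C_m\subset r_{s_{m+1}}[K]$, and
\[
R[C_m]\subset r_{s_{m+1}}[K],\qquad r_{s_m}\circ R\circ r_{s_{m+1}}=r_{s_m}\circ R\qquad\text{for }R\in\mathcal R.
\]
Put $s=\sup_ms_m$ and fix $R\in\mathcal R$. The last identity gives $r_{s_m}\circ R\circ r_s=r_{s_m}\circ R$, and in the limit $r_s\circ R\circ r_s=r_s\circ R$.

Let $C\subset r_s[K]$ be the closure of $\bigcup_mC_m$. For $x\in K$, the compact sets $\{y\in C\colon r_{s_m}(y)=r_{s_m}(x)\}$ are nonempty and decreasing, and a common point $y$ satisfies $y=r_s(y)=r_s(x)$. Hence $C=r_s[K]$, so $R$ maps $r_s[K]$ into itself. Thus $R\circ r_s=r_s\circ R\circ r_s=r_s\circ R$.
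\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The proofs of (1)$\Rightarrow$(2)$\Rightarrow$(3) are unchanged. Let $\sk$ be countably shrinking with respect to a dense set $D\subset D(\sk)$. For (3)$\Rightarrow$(1) it suffices to find $\sigma$ for which the conclusion of Proposition~\ref{p:decomposition} holds.

We choose $\sigma(F)$ by recursion along $\prec$. Proper subsets of $F$ precede $F$, and by \eqref{eq:earlier} the maps $q_{T(F,\alpha)}$, $\alpha\in F$, are already defined at stage $F$. By Lemma~\ref{l:commute} we can satisfy \eqref{eq:sigma} so that $q_F=r_{\sigma(F)}$ commutes with all of them.

Follow the proof of Proposition~\ref{p:decomposition} until $E$, $T_m$ and $f_m$ have been defined and \eqref{eq:blocks} has been verified. Let $\alpha\in E$. If $G$ is finite and $E\subset G\subset T_m$, then $T(G,\alpha)=T(E,\alpha)$, so $q_G$ commutes with $q_{T(E,\alpha)}$. By \eqref{eq:finite} and continuity, every $q_{T_m}$ commutes with $q_{T(E,\alpha)}$. Consequently, both identities in \eqref{eq:blocks} are preserved when $\Delta_{T(E,\alpha)}$ is applied to the functions. They therefore hold for $g_{i_m}\in A_n$ in place of $f_m$. Lemma~\ref{l:blocks} gives $\limsup_m|g_{i_m}(x)|\le2\varepsilon_{A_n}<\delta$, which is again a contradiction.
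\end{proof}

\section{Open questions and remarks}\label{sec:questions}

In the proof of Theorems~\ref{thm:A} and~\ref{thm:B}, the functions $g_i$ are built from the skeleton alone. The shrinking property affects only the weights $c_p(i)$. Moreover, the $g_i$ are obtained by applying linear operators, so the same formula can be written for a bounded projectional skeleton on a Banach space. This suggests the following question.

\begin{question}
Can the construction of Section~\ref{sec:coordinates} replace suitable models in the characterizations of weakly $\mathcal K$-analytic and Va\v s\'ak spaces by projectional skeletons obtained in \cite{CCS2}?
\end{question}

\end{document}
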